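\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\TFNP}{\mathsf{TFNP}}
\newcommand{\smmmove}{\textsc{SMMMove}}
\newcommand{\tqbf}{\textsc{TQBF}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\false}{\mathsf{F}}
\DeclareMathOperator{\maj}{maj}

\title{A Direct Proof that Strategy-Stealing is Non-Constructive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin and Grossman showed that finding a winning first move in a draw-free
symmetric Maker-Maker game is $\PSPACE$-hard, although strategy-stealing
guarantees that such a move exists. Their proof depends on the
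$\PSPACE$-completeness of Hex. We give a short proof directly from quantified
Boolean formulas. It rests on one observation: a set of four elements splits
into two pairs in three ways, and a player can rule out any one of these splits
whether she moves first or second.
\end{abstract}

\section{Introduction}

One way to ask whether an existence proof is constructive is to ask how hard it
is to find the object that it promises. For objects that can be checked
efficiently, this leads to the class $\TFNP$ \cite{MP91}. Bodwin and Grossman
\cite{BG19} put the same question to \emph{strategy-stealing} arguments, which
promise a winning move in a game, and showed that finding the move can be
$\PSPACE$-hard. The purpose of this paper is to give an elementary proof of
their main theorem.

\subsection{Combinatorial Games and Strategy-Stealing}

In Tic-Tac-Toe and Hex, the players race to occupy a pattern on a shared board.
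The general form of such a race is as follows.

\begin{definition}[Maker-Maker Game]
The board is a finite set $U$, and the players First and Second have families
$W_1,W_2$ of \emph{winning sets}, which are subsets of $U$. Beginning with
First, they take turns claiming a free element. The winner is the earliest
player to hold every element of one of their own winning sets. If the board
fills up with no winner, the result is a draw. The game is \emph{symmetric} if
some permutation of $U$ carries $W_1$ to $W_2$, and \emph{draw-free} if no play
ends in a draw.
\end{definition}

When $W_1=W_2$, Second cannot have a winning strategy. Otherwise First could
make any move and then follow that strategy herself, since owning a spare
element does no harm. So if the game is also draw-free, First wins. The argument
gives no hint of how she should begin.

\subsection{Our Results}

The search problem studied in \cite{BG19} is the following.

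\begin{definition}[$\smmmove$]
\leavevmode
\begin{itemize}
\item Input: Boolean circuits $C_1,C_2$, identical up to relabelling, whose
inputs are indexed by $U$. The family $W_j$ consists of the sets whose indicator
vectors $C_j$ accepts.
\item Output: an optimal opening move for First.
\end{itemize}
\end{definition}

\begin{theorem}[Bodwin and Grossman \cite{BG19}]\label{thm:main}
$\smmmove$ is $\PSPACE$-hard, even when restricted to draw-free games with
$W_1=W_2$.
\end{theorem}

Our contribution is a new proof. From a quantified Boolean formula with $n$
variables we build a game on $4n+2$ elements, two of which are named $\true$ and
$\false$. \emph{The only winning first move is the truth value of the formula.}

The proof in \cite{BG19} starts from Reisch's theorem that deciding the winner
of a Hex position is $\PSPACE$-complete \cite{Rei81}, itself a long reduction.
It uses the Hex Theorem to exclude draws and two copies of the board to cancel
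the advantage of moving first, and it treats Red's wins and Blue's wins by
separate strategies. We need none of these steps. Our only outside ingredient is
the hardness of quantified Boolean formulas. Draws are excluded by the
definition of the game, and one strategy serves for both truth values and both
players.

A secondary result of \cite{BG19} gives the same hardness for poset games with a
least element. It already follows in a few lines from Grier's theorem
\cite{Gri13}, and we do not revisit it.

\subsection{Related Work}

The closest work is \cite{BG19}, and we know of no other proof of
Theorem~\ref{thm:main}. We keep two of its ideas. One is to add two elements
with which the players choose sides and which together form a winning set; a
similar pair appears earlier in Byskov's reduction \cite{Bys04}. The other is
that the rest of the game should have the same winner whoever starts it.

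Making the players visit the variables in quantifier order by punishing
departures is standard, going back at least to Schaefer \cite{Sch78}. Claiming
one element from each of several pairs is the pairing strategy of Hales and
Jewett \cite{HJ63}, and writing AND and OR as majorities with a constant input
is folklore. The step that we have not seen elsewhere is the use of a
four-element set as a majority gate that is indifferent to turn order.

For explicitly listed winning sets, it is $\PSPACE$-complete to decide whether
First wins or only draws \cite{Bys04}, even when the sets have size four
\cite{GS25,Gal25}. That decision problem is trivial for draw-free games, and we
do not use these results.

\section{Non-Constructiveness of Strategy-Stealing}

We reduce from the standard complete problem for $\PSPACE$.

\begin{definition}[$\tqbf$]
\leavevmode
\begin{itemize}
\item Input: a sentence $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi(x_1,\dots,x_n)$,
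where each $Q_i$ is $\exists$ or $\forall$ and $\varphi$ is a CNF formula.
\item Output: the truth value of $\Phi$, either $\true$ or $\false$.
\end{itemize}
\end{definition}

\begin{theorem}[Stockmeyer and Meyer \cite{SM73}]\label{thm:tqbf}
$\tqbf$ is $\PSPACE$-complete.
\end{theorem}

\paragraph{The idea.}
It is natural to give each variable a block of two elements, and to award the
game to the owner of the lowest-numbered block that is not shared. This fails,
because every reply is forced and so one player sets all the variables. Blocks
of four behave better. They can be shared evenly in three ways,
\[
\{a,b\}\mid\{c,d\},\qquad \{a,c\}\mid\{b,d\},\qquad \{a,d\}\mid\{b,c\},
\]
and either player can veto any one of them. To veto the first, for instance, she
takes one of $a,b$ and one of $c,d$. A player who is content with a majority of
the three outcomes therefore gets her way, and both quantifiers can be written
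as majorities of three.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ be an instance of $\tqbf$. Give each word $y\in\{0,1,*\}^i$, for
$0\le i\le n$, a value $v(y)\in\{\true,\false\}$:
\begin{itemize}
\item If $y$ has no $*$, then $v(y)$ is the truth value of
$Q_{i+1}x_{i+1}\cdots Q_nx_n\,\varphi(y,x_{i+1},\dots,x_n)$.
\item If the first $*$ of $y$ is in position $j$, then $v(y)$ is $\true$ when
$Q_j=\exists$ and $\false$ when $Q_j=\forall$.
\end{itemize}
The value $\tau$ of the empty word is the truth value of $\Phi$. For every word
$y$ of length less than $n$,
\begin{equation}\label{eq:maj}
v(y)=\maj\bigl(v(y0),\,v(y1),\,v(y*)\bigr).
\end{equation}
Indeed, if $y$ has a $*$ then all four values are equal, and otherwise
\eqref{eq:maj} is one of the identities $p\vee q=\maj(p,q,\true)$ and
$p\wedge q=\maj(p,q,\false)$.

The board $U$ is the disjoint union of a block $B_0=\{\true,\false\}$ and blocks
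$B_1,\dots,B_n$ of four elements each. For each $i\ge1$, label the three splits
of $B_i$ into two pairs by $0$, $1$ and $*$. A set $S\subseteq U$ is
\emph{balanced} on a block if it contains exactly half of it. If $S$ is balanced
on $B_1,\dots,B_n$, then the labels of the unordered splits
$(B_i\cap S)\mid(B_i\setminus S)$ spell a word $y(S)\in\{0,1,*\}^n$. Both
players get the family $W$ of all sets $S$ such that either
\begin{itemize}
\item[(a)] $S$ is unbalanced on some block, and contains more than half of the
lowest-numbered such block, or
\item[(b)] $S$ is balanced on every block, and contains the element $v(y(S))$ of
$B_0$.
\end{itemize}
Since $y(S)$ has length $n$, testing membership in $W$ takes only counting and
at most one evaluation of $\varphi$. So a circuit $C_1=C_2$ for $W$ can be built
in polynomial time.

\begin{lemma}\label{lem:drawfree}
The family $W$ is closed under supersets, and it contains exactly one of $S$ and
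$U\setminus S$ for every $S\subseteq U$.
\end{lemma}

\begin{proof}
For $S\in W$, the vector $(|S\cap B_0|,\dots,|S\cap B_n|)$ is lexicographically
at least $(1,2,\dots,2)$. A proper superset has a strictly larger vector, so it
satisfies (a).

A set and its complement are balanced on the same blocks. If some block is
unbalanced, exactly one of the two sets has more than half of the first such
block. If none is, they spell the same word, and exactly one contains its value.
\end{proof}

Thus the game is draw-free, and two disjoint sets never both contain winning
sets. In particular, we may let play continue until the board is full: a player
who ever holds a set in $W$ is the winner.

\begin{lemma}\label{lem:strategy}
A player who claims $\tau\in B_0$ on her first turn can force a win, whether she
is First or Second.
\end{lemma}

\begin{proof}
Call her Alice and her opponent Bob. Alice treats $B_0,B_1,\dots,B_n$ in order.
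In each block she begins by claiming half of the elements. If the block still
has a free element on her next turn, she claims it and wins by (a). Otherwise
the block has been shared evenly, and she uses that turn to begin the next one.
We show that she can claim her halves so that the word spelled by the finished
blocks always has value $\tau$. Then, if all blocks end up shared evenly, she
wins by (b).

Her half of $B_0$ is $\{\tau\}$, and the empty word has value $\tau$. Now
suppose that she is about to begin $B_i$, and that $B_1,\dots,B_{i-1}$ spell a
word $y$ with $v(y)=\tau$. All her elements lie in $B_0,\dots,B_{i-1}$, where
Bob has equally many. Bob has made at most one more move than she has, so he
holds at most one element of $B_i$.

By \eqref{eq:maj}, two of the three splits of $B_i$ extend $y$ to a word of
value $\tau$. Write the remaining split as $\{a,b\}\mid\{c,d\}$, with the names
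chosen so that $c$ and $d$ are both free. Alice claims a free element of
$\{a,b\}$ and, after Bob's reply, a free element of $\{c,d\}$. Her half is then
neither $\{a,b\}$ nor $\{c,d\}$. So if $B_i$ ends up shared evenly, its split is
one of the two that keep the value $\tau$.
\end{proof}

By Lemma~\ref{lem:strategy}, First wins if she opens with $\tau$. If she opens
with anything else, Second claims $\tau$ and wins by the same lemma. Hence the
only valid output of $\smmmove$ on this game is the truth value of $\Phi$, and
Theorem~\ref{thm:tqbf} completes the proof.
\end{proof}

\section{Open Questions}

We close with two questions that the construction does not answer.

\paragraph{Small Winning Sets.}
Our games, like those of \cite{BG19}, have their winning sets described by a
circuit. What is the least $k$, if any, for which finding a winning first move
is $\PSPACE$-hard in draw-free games whose winning sets are listed explicitly
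and have size at most $k$?

\paragraph{Particular Games.}
The reduction depends on being free to design the winning sets. It says nothing
about the complexity of finding a winning opening on an empty Hex board of a
given size, a question raised in \cite{BG19}.

\begin{thebibliography}{Bys04}

\bibitem[BG19]{BG19}
Greg Bodwin and Ofer Grossman.
Strategy-stealing is non-constructive.
arXiv:1911.06907, 2019. Also in \emph{ITCS}, 2020.

\bibitem[Bys04]{Bys04}
Jesper Makholm Byskov.
Maker-Maker and Maker-Breaker games are PSPACE-complete.
\emph{BRICS Report Series}, 11(14), 2004.

\bibitem[Gal25]{Gal25}
Florian Galliot.
4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete.
arXiv:2509.13819, 2025.

\bibitem[Gri13]{Gri13}
Daniel Grier.
Deciding the winner of an arbitrary finite poset game is PSPACE-complete.
In \emph{ICALP}, 2013. arXiv:1209.1750.

\bibitem[GS25]{GS25}
Florian Galliot and Jonas S\'enizergues.
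Maker-Maker games of rank 4 are PSPACE-complete.
arXiv:2504.14256, 2025. Also in \emph{STACS}, 2026.

\bibitem[HJ63]{HJ63}
Alfred W. Hales and Robert I. Jewett.
Regularity and positional games.
\emph{Transactions of the American Mathematical Society}, 106(2):222--229, 1963.

\bibitem[MP91]{MP91}
Nimrod Megiddo and Christos H. Papadimitriou.
On total functions, existence theorems and computational complexity.
\emph{Theoretical Computer Science}, 81(2):317--324, 1991.

\bibitem[Rei81]{Rei81}
Stefan Reisch.
Hex ist PSPACE-vollst\"andig.
\emph{Acta Informatica}, 15:167--191, 1981.

\bibitem[Sch78]{Sch78}
Thomas J. Schaefer.
On the complexity of some two-person perfect-information games.
\emph{Journal of Computer and System Sciences}, 16(2):185--225, 1978.

\bibitem[SM73]{SM73}
Larry J. Stockmeyer and Albert R. Meyer.
Word problems requiring exponential time.
In \emph{STOC}, pages 1--9, 1973.

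\end{thebibliography}
\end{document}
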